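\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,bbm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bE}{\bm{\mathcal{E}}}
\newcommand{\bPhi}{\bm{\Phi}}

\begin{document}

\title{Nonadiabatic quantum kinetic equations and renormalized pair number for Schwinger pair production in space- and time-dependent electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The nonadiabatic quantum kinetic equations and Dirac-Heisenberg-Wigner formalism are extended from homogeneous electric fields to electromagnetic fields depending on all four coordinates, and the divergent pair number that they define is renormalized. It is proved, for any field strength, that the only ultraviolet divergence is linear and proportional to $\int\mathbf{A}^2d^3x$. The finite part is then related to an observable. If the potential is brought to zero within a short time $T$, the number of real pairs is $(q^2/12\pi)\int\mathbf{E}^2d^4x+N_{\rm ren}+O(T^{1/3})$. The integral covers the switch-off only, and $N_{\rm ren}$ does not depend on how the switch-off is performed. The same subtraction renormalizes the full counting statistics. For homogeneous fields of arbitrary polarization, $N_{\rm ren}$ is expressed through the adiabatic kinetic variables and a hypergeometric function. This function also gives the constant term in the yield of a short pulse of any shape, exactly in the ratio of impulse to mass. The pair number in scalar QED is renormalized in the same way.
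\end{abstract}

\maketitle

\section{INTRODUCTION}

A sufficiently strong electric field creates electron-positron pairs from the vacuum of quantum electrodynamics (QED) \cite{Sauter,HE,Schwinger}. For particles of mass $m$ and charge $q$ the relevant scale is $m^2/|q|$, which is about $1.3\times10^{18}\,$V/m for electrons. Laser fields are still well below this value, so our knowledge of the effect rests mainly on theory \cite{Fedotov}. The number of pairs left after the field has ended is unambiguous. While the field acts, the number depends on the basis used to define a particle \cite{Dabrowski,Ilderton}. We set $\hbar=c=1$ and assume $m>0$.

Quantum kinetic approaches follow this time dependence directly. The quantum Vlasov equation \cite{Kluger} and the quantum kinetic equations (QKEs) for arbitrary polarization \cite{AKK} describe homogeneous fields in the adiabatic basis. More general bases have been treated for homogeneous fields in scalar QED \cite{Alvarez}. The Dirac-Heisenberg-Wigner (DHW) formalism \cite{BGR,Hebenstreit} also covers inhomogeneous fields. The renormalization of the current and of the energy-momentum tensor in time-dependent fields is understood \cite{Zahn,ABBK}. Ilderton \cite{Ilderton} showed that the adiabatic number counts the real pairs that remain if a homogeneous electric field is suddenly cut off, and finite switching times were studied in Ref.~\cite{ASS}. In that procedure the potential stays continuous and the yield stays finite.

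The nonadiabatic approach instead counts particles with respect to the field-free vacuum \cite{Kim,Huet}. Li, Jiang, and Li \cite{Li} derived nonadiabatic QKEs (NAQKEs) and a nonadiabatic DHW (NADHW) formalism for homogeneous multi-component electric fields. They proved the two equivalent and related them to the QKEs. They also pointed out that the resulting number density diverges whenever the potential differs from its initial value, and they left its renormalization open. The divergence is generic. The pair-creating block of the Dirac propagator is Hilbert-Schmidt at all times only if the vector potential vanishes \cite{Ruijsenaars}, and the obstruction depends only on the instantaneous vector potential \cite{Deckert}. These results decide when the number is finite. To our knowledge, neither its finite part nor the meaning of that part has been obtained. Here we extend the formalism of Ref.~\cite{Li} to inhomogeneous electric and magnetic fields, which is a short step in operator language. We then solve the renormalization problem in this general setting, which is the main result.

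Section~\ref{sec:two} contains the NAQKEs and the NADHW formalism for general fields. Section~\ref{sec:three} relates them to each other and to the adiabatic QKEs. In Sec.~\ref{sec:four} the pair number is renormalized and connected with the yield of a rapid switch-off. Section~\ref{sec:five} gives closed formulas for homogeneous fields, and Sec.~\ref{sec:six} discusses the results. Scalar QED is treated in Appendix~\ref{appa}.

\section{Derivation of the nonadiabatic equations for general fields}
\label{sec:two}

We consider a field that vanishes before a time $t_0$ and work in the temporal gauge. With $\bE=q\mathbf{E}$, we write
\begin{equation}
\ba(\bx,t)=q\mathbf{A}(\bx,t)=-\int_{t_0}^t\bE(\bx,t')\,dt',\qquad q\mathbf{B}=\bm{\nabla}\times\ba .
\end{equation}
Thus $\ba$ is fixed by the field strength. Two classes of fields are treated together.
\begin{itemize}
\item \emph{Localized fields:} $\ba$ is a $C^3$ function of $t$ with values in the Schwartz functions of $\bx$.
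\item \emph{Homogeneous fields:} $\ba=\ba(t)$ is any $C^3$ vector function.
\end{itemize}
No smallness is assumed. One may take $t_0=-\infty$ if the Schwartz seminorms (or moduli) of $\ba$ and its first three time derivatives are integrable there, as for a Gaussian pulse.

The Dirac Hamiltonian is $H=H_0+V$, where
\begin{equation}
H_0=\bm{\alpha}\cdot\bk+\beta m,\qquad V=-\bm{\alpha}\cdot\ba,\qquad
P_\pm=\frac12\Big(1\pm\frac{H_0}{\omega_\bk}\Big).
\end{equation}
Here $\bk$ is the canonical momentum, $\omega_\bk=(\bk^2+m^2)^{1/2}$, and $P_\pm$ project on the free positive and negative energy states. We write $k=|\bk|$, $\bn=\bk/k$, $\int_\bk=\int d^3k/(2\pi)^3$, and $K_{+-}=P_+KP_-$, and similarly for the other blocks.

A hat denotes the spatial Fourier transform. Kernels are defined by $\widehat{K\psi}(\bk)=\int_{\bk'}K(\bk,\bk')\hat\psi(\bk')$, and $\tr$ is the Dirac trace. For homogeneous fields a kernel is replaced by a matrix $K(\bk)$ with $\bk'=\bk$. Integrals over $\bx$ or $\bk-\bk'$ are then omitted, and all numbers are per unit volume.

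\subsection{Nonadiabatic QKEs}

Let $U(t)$ be the one-particle propagator from $t_0$. For the initial vacuum, the matrix $\rho_{ij}(\bx,\mathbf{y})=\langle\Psi^\dagger_j(\mathbf{y})\Psi_i(\bx)\rangle$ equals $UP_-U^\dagger$ and obeys $i\dot\rho=[H,\rho]$. Hence $D=\rho-P_-$ satisfies
\begin{equation}\label{eq:D}
i\dot D=[H_0+V,D]+[V,P_-],\qquad
D=\begin{pmatrix}F&Y\\Y^\dagger&-G\end{pmatrix},
\end{equation}
where the blocks refer to $P_\pm$. Between free spinors, $F$, $G$, and $Y$ are the particle, antiparticle, and anomalous correlators. Taking the blocks of Eq.~(\ref{eq:D}) gives the NAQKEs
\begin{align}
i\dot F&=[H_{++},F]+V_{+-}Y^\dagger-YV_{-+},\label{eq:F}\\
i\dot G&=[H_{--},G]+Y^\dagger V_{+-}-V_{-+}Y,\label{eq:G}\\
i\dot Y&=H_{++}Y-YH_{--}+V_{+-}(1-G)-FV_{+-},\label{eq:Y}
\end{align}
with $F=G=Y=0$ at $t_0$. For a homogeneous field these are the matrix equations of Ref.~\cite{Li}, whose variables $(f,g,y^-,y^+)$ are $(F,1-G,Y,Y^\dagger)$.

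The identity $\rho^2=\rho$ gives $D^2=F+G$, so that
\begin{equation}\label{eq:pure}
F=YY^\dagger+F^2,\qquad G=Y^\dagger Y+G^2 .
\end{equation}
The nonadiabatic distribution function is
\begin{equation}\label{eq:f}
f(\bk,t)=\tfrac12\tr\,(F+G)(\bk,\bk)=\tfrac12\tr D^2(\bk,\bk).
\end{equation}
It is the mean of the spin-summed distributions of particles at $\bk$ and antiparticles at $-\bk$. The pair number is formally $\int_\bk f$.

We will need one symmetry. Let $\mathcal{C}\psi=C\psi^*$, where the unitary matrix $C$ satisfies $C\bm{\alpha}^*C^{-1}=\bm{\alpha}$ and $C\beta^*C^{-1}=-\beta$. Then $\mathcal{C}H[\ba]\mathcal{C}^{-1}=-H[-\ba]$ and $\mathcal{C}P_-\mathcal{C}^{-1}=P_+$. Hence $\mathcal{C}D[\ba]\mathcal{C}^{-1}=-D[-\ba]$. Since $\mathcal C$ reverses momenta, the even part of $f$ is
\begin{equation}\label{eq:C}
f_{\rm e}(\bk)\equiv\tfrac12\big[f(\bk)+f(-\bk)\big]
=\tfrac12\big\{f[\ba](\bk)+f[-\ba](\bk)\big\}.
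\end{equation}
This is a form of Furry's theorem.

\subsection{Nonadiabatic DHW formalism}

In terms of $\rho$, the gauge-invariant Wigner function \cite{BGR} is
\begin{equation}\label{eq:W}
\mathcal{W}(\bx,\bp)=\int d^3r\,e^{-i\bp\cdot\br-i\varphi}\,
\big(\rho-\tfrac12\big)\big(\bx+\tfrac{\br}{2},\bx-\tfrac{\br}{2}\big)\gamma^0,
\qquad
\varphi=\br\cdot\!\int_{-1/2}^{1/2}\!d\xi\,\ba(\bx+\xi\br,t).
\end{equation}
Its sixteen components obey the usual DHW equations, which are the image of $i\dot\rho=[H,\rho]$ under this transformation \cite{BGR,Hebenstreit}. Only the definition of the distribution function depends on the basis.

Free states are labeled by canonical momentum, so the Wilson line must be removed:
\begin{equation}
\widetilde{\mathcal{W}}(\bx,\bk)=\int d^3r\int_\bp e^{-i(\bk-\bp)\cdot\br+i\varphi}\,\mathcal{W}(\bx,\bp).
\end{equation}
Then $D(\bk,\bk)=\int d^3x\,[\widetilde{\mathcal{W}}\gamma^0+H_0/2\omega_\bk]$. Equation~(\ref{eq:f}) can be written as $f=\tr[H_0D(\bk,\bk)]/2\omega_\bk$, and therefore
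\begin{equation}\label{eq:fW}
f(\bk,t)=\int d^3x\Big[1+\frac{m\tilde{\mathbbm{s}}+\bk\cdot\tilde{\bm{\mathbbm{v}}}}{2\omega_\bk}\Big],
\qquad \tilde{\mathbbm{s}}=\tr\widetilde{\mathcal{W}},\quad
\tilde{\bm{\mathbbm{v}}}=\tr(\bm{\gamma}\widetilde{\mathcal{W}}).
\end{equation}
The NADHW formalism for general fields consists of the DHW equations and Eq.~(\ref{eq:fW}). For a homogeneous field $\widetilde{\mathcal{W}}(\bk)=\mathcal{W}(\bk-\ba)$, and the definition of Ref.~\cite{Li} is recovered.

\section{Relating the three kinetic descriptions}
\label{sec:three}

\subsection{Equivalence of the two nonadiabatic formalisms}

Inserting $\rho=P_-+F-G+Y+Y^\dagger$ in Eq.~(\ref{eq:W}) expresses $\mathcal{W}$ through the correlators. The inverse map is
\begin{gather}
\big(\rho-\tfrac12\big)\big(\bx+\tfrac{\br}{2},\bx-\tfrac{\br}{2}\big)
=e^{i\varphi}\int_\bp e^{i\bp\cdot\br}\,\mathcal{W}(\bx,\bp)\gamma^0,\\
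F=\rho_{++},\qquad Y=\rho_{+-},\qquad G=P_--\rho_{--}.
\end{gather}
Both systems are thus invertible images of $i\dot\rho=[H,\rho]$ with $\rho(t_0)=P_-$. They are equivalent, and Eqs.~(\ref{eq:f}) and (\ref{eq:fW}) define the same function.

\subsection{Relation to the adiabatic QKEs}

Let $\mathcal{O}=\bm{\alpha}\cdot(\bk-\ba)$ and $\varepsilon=(\mathcal{O}^2+m^2)^{1/2}$. Since $H^2=\varepsilon^2\ge m^2$, the instantaneous gap never closes and the adiabatic basis always exists. The exact Foldy-Wouthuysen operator of Case \cite{Case},
\begin{equation}
\mathcal{U}_\ba=\frac{\varepsilon+m+\beta\mathcal{O}}{\sqrt{2\varepsilon(\varepsilon+m)}},
\end{equation}
is unitary and satisfies $\mathcal{U}_\ba H\,\mathcal{U}_\ba^\dagger=\beta\varepsilon$. The adiabatic and nonadiabatic correlators are the blocks of $\rho_A=\mathcal{U}_\ba\rho\,\mathcal{U}_\ba^\dagger$ and $\rho_F=\mathcal{U}_{\mathbf 0}\rho\,\mathcal{U}_{\mathbf 0}^\dagger$, respectively. Hence
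\begin{equation}\label{eq:AF}
i\dot\rho_A=\big[\beta\varepsilon+i\dot{\mathcal{U}}_\ba\mathcal{U}_\ba^\dagger,\rho_A\big],\qquad
\rho_F=\mathcal{U}_{\mathbf 0}\mathcal{U}_\ba^\dagger\,\rho_A\,\mathcal{U}_\ba\mathcal{U}_{\mathbf 0}^\dagger .
\end{equation}
For a homogeneous field the columns of $\mathcal{U}_\ba^\dagger$ are the plane-wave spinors at momentum $\bk-\ba$. Equation~(\ref{eq:AF}) then reduces to the QKEs and to the transformation found in Ref.~\cite{Li}.

\section{Renormalization of the nonadiabatic pair number}
\label{sec:four}

\subsection{Finite part and its physical meaning}

In this section we prove two statements. The first identifies the complete divergence.

\medskip
\noindent\textbf{Theorem 1.} \emph{At every time $t$,}
\begin{equation}\label{eq:g0}
f_{\rm e}(\bk,t)=g_0(\bk,t)+O(k^{-4}),\qquad
g_0=\frac{1}{2k^2}\int d^3x\,|\bn\times\ba(\bx,t)|^2 .
\end{equation}
\emph{Hence $N_{\rm fp}(t)=\int_\bk(f_{\rm e}-g_0)$ converges absolutely. Let $\chi$ be any bounded, even, rapidly decreasing cutoff function that is continuous at the origin, with $\chi(\mathbf{0})=1$. Then, as $\Lambda\to\infty$,}
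\begin{equation}\label{eq:cut}
\int_\bk\chi(\bk/\Lambda)f(\bk,t)=\Lambda\int_\bk\chi(\bk)g_0(\bk,t)+N_{\rm fp}(t)+o(1).
\end{equation}
\emph{For the cutoff $k<\Lambda$ the first term is $(\Lambda/6\pi^2)\int\ba^2d^3x$.}
\medskip

In particular there is no logarithmic divergence, and $N_{\rm fp}$ is independent of $\chi$. A cutoff prescription alone does not exclude adding finite local terms, such as $m\int\ba^2d^3x$ or $\int\ba\cdot\bE\,d^3x$. We fix them by a physical process.

It is a familiar idea that projecting on free states corresponds to removing the potential suddenly \cite{Krekora}. For a vector potential this would create infinitely many pairs, so we give the removal a duration $T$. We keep the field unchanged up to a time $t_1$ and then set
\begin{equation}\label{eq:protocol}
\ba(\bx,t)=\bb\Big(\bx,\frac{t-t_1}{T}\Big)\quad(t_1\le t\le t_1+T),\qquad
\bb(\bx,0)=\ba(\bx,t_1),\quad\bb(\bx,1)=\mathbf{0},
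\end{equation}
with $\ba=\mathbf{0}$ afterwards. The path $\bb(\bx,s)$ is any real $C^2$ function of $s$ in the same spatial class as $\ba$. Its direction and spatial profile may change with $s$. It may also depend on $T$, provided its $C^2$ seminorms stay bounded, so smooth switching functions are included. Let $N_{\rm out}(T)=\int_\bk f(\bk,t_1+T)$ be the number of real pairs left behind.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every such path, as $T\to0$,}
\begin{equation}\label{eq:main}
N_{\rm out}(T)=N_{\rm sw}(T)+N_{\rm ren}(t_1)+O(T^{1/3}),\qquad
N_{\rm sw}=\frac{1}{12\pi}\int_{t_1}^{t_1+T}\!dt\int d^3x\,\bE^2,
\end{equation}
\emph{where}
\begin{equation}\label{eq:Nren}
N_{\rm ren}(t)=N_{\rm fp}(t)-\frac{1}{12\pi}\int d^3x\,\ba(\bx,t)\cdot\bE(\bx,t)
\end{equation}
\emph{is evaluated in the original field and is independent of $\bb$.}
\medskip

We take Eq.~(\ref{eq:Nren}) as the renormalized pair number. Whenever $\ba(\cdot,t)=\mathbf{0}$, it is the ordinary pair number.

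The term $N_{\rm sw}$, of order $1/T$, is the high-frequency limit of the known second-order yield \cite{Schwinger}. The same expression reproduces the perturbative short-pulse results in Eqs.~(19) and (21) of Ref.~\cite{ASS}. The new content of Theorem 2 is that the remainder has a limit at any field strength, that the limit is the same for all paths, and that it equals Eq.~(\ref{eq:Nren}).

\subsection{Bounds on kernels}

For the proof we set $m=1$ and $t_1=0$, and take $0\le T\le1$. The case $T=0$ means that the original field is examined at $t=0$. We abbreviate
\begin{equation}
\omega=\omega_\bk,\quad\omega'=\omega_{\bk'},\quad\Omega=\omega+\omega',\quad
\bl=\bk-\bk',\quad\eta=\frac{1}{1+T\omega},
\end{equation}
and note that
\begin{equation}\label{eq:eta}
T\eta\le\omega^{-1}\le2\eta .
\end{equation}

Let $w$ be a product of powers of $T$, $\omega$, and $\eta$. We write $K=O(w)$ if, for every $j$,
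\begin{equation}
\|K\|_{w,j}=\sup_{\bk,\bk'}\frac{(1+|\bl|)^j\,|K(\bk,\bk')|}{w(\bk)}
\end{equation}
is bounded uniformly in $T$ and in the times considered. Here $|\cdot|$ is the Frobenius norm. Since $\omega\le\omega'(1+|\bl|)$, and likewise for $1/\eta$, replacing $w(\bk)$ by $w(\bk')$ costs only a power of $1+|\bl|$. Four rules follow.

(i) We have $O(w_1)O(w_2)=O(w_1w_2)$, because a convolution of rapidly decreasing functions is rapidly decreasing. Taking blocks or adjoints preserves the bounds. Also $V=O(1)$, since its kernel is $-\bm{\alpha}\cdot\hat\ba(\bl)$.

(ii) The map $L=[H_0,\cdot\,]$ multiplies each block by $\pm\omega\pm\omega'$. It raises the order by at most one power of $\omega$, and $e^{-iLt}$ preserves all the norms. On the $+-$ block it is multiplication by $\Omega$, so there $L^{-1}O(w)=O(w/\omega)$.

(iii) Suppose $i\dot X=LX+\mathcal{M}X+J$, where $\mathcal{M}$ is a sum of left and right multiplications by blocks of $V$. Then
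\begin{equation}
\|X(t)\|_{w,j}\le C\Big[\|X(t')\|_{w,j}+\int_{t'}^t\|J(s)\|_{w,j}\,ds\Big].
\end{equation}
Indeed, the norm of $\mathcal{M}$ is at most a constant times $\int_{\bl}(1+|\bl|)^{j'}|\hat\ba(\bl,t)|$ for some $j'$. The Dyson series in the interaction picture therefore converges in $\|\cdot\|_{w,j}$ and gives the bound. The kernels it produces are continuous, so their diagonal values are well defined.

(iv) If a $+-$ block satisfies $X=O(w)$ and $T\dot X=O(w)$ on $[0,T]$, then
\begin{equation}
\int_0^te^{iLs}X(s)\,ds=O(T\eta w),\qquad0\le t\le T .
\end{equation}
A direct estimate gives $O(Tw)$, and one integration by parts gives $O(w/\omega)$. The smaller of $T$ and $1/\omega$ is at most $2T\eta$.

We now remove the source term of Eq.~(\ref{eq:D}), as is done in Refs.~\cite{Langmann,Deckert}. Let
\begin{equation}
y_1=-L^{-1}V_{+-}=O(\omega^{-1}),\qquad d_1=y_1+y_1^\dagger .
\end{equation}
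Then $Ld_1=-[V,P_-]$, and $X=D-d_1$ obeys
\begin{equation}
i\dot X=LX+[V,X]+[V,d_1]-i\dot d_1 .
\end{equation}
The time integral of the norm of this source, with $w=\omega^{-1}$, is bounded uniformly in $T$. This holds also during the switch-off, where $\dot\ba\,dt=\partial_s\bb\,ds$. Rule (iii) and $D^2=F+G$ give, for all $t\le T$,
\begin{equation}\label{eq:apriori}
D=O(\omega^{-1}),\qquad F,G=O(\omega^{-2}).
\end{equation}
Equation~(\ref{eq:Y}) then takes the form
\begin{equation}\label{eq:Y2}
i\dot Y=(L+M)Y+V_{+-}+R,
\end{equation}
where
\begin{equation}
MY=V_{++}Y-YV_{--},\qquad R=-V_{+-}G-FV_{+-}=O(\omega^{-2}).
\end{equation}

\subsection{Expansion before the switch-off}

A term of order $\omega^{-3}$ in $f$ would diverge logarithmically, so we need $Y$ with an error $O(\omega^{-3})$. For $t\le0$ define
\begin{equation}
y_2=L^{-1}(i\dot y_1-My_1)=O(\omega^{-2}),\qquad Z=Y-y_1-y_2 .
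\end{equation}
Equation~(\ref{eq:Y2}) gives
\begin{equation}
i\dot Z=(L+M)Z+J,\qquad J=My_2-i\dot y_2+R=O(\omega^{-2}).
\end{equation}
By rule (iii), $Z=O(\omega^{-2})$, and so $D-d_1=O(\omega^{-2})$. It follows that
\begin{equation}
i\dot D=L(D-d_1)+[V,D]=O(\omega^{-1}).
\end{equation}
Differentiating $D^2=F+G$ now gives $\dot F,\dot G=O(\omega^{-2})$. Since $\ba$ is $C^3$, we obtain $\dot J=O(\omega^{-2})$.

The operator $Z'=Z+L^{-1}J$ vanishes at $t_0$ and obeys
\begin{equation}
i\dot Z'=(L+M)Z'-ML^{-1}J+iL^{-1}\dot J .
\end{equation}
Its source is $O(\omega^{-3})$. Using rule (iii) once more, we conclude that
\begin{equation}\label{eq:Yexp}
Y=y_1+y_2+O(\omega^{-3}),\qquad t\le0 .
\end{equation}

\subsection{Expansion during the switch-off}

For $0<t<T$ each time derivative costs a factor $1/T$, so Eq.~(\ref{eq:Yexp}) cannot be used uniformly. Instead we write $Y=y_1+Z_1+Z_2+Z_3$, with
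\begin{align}
Z_1(t)&=-\int_0^te^{-iL(t-s)}\dot y_1(s)\,ds,\\
Z_2(t)&=e^{-iLt}y_2(0^-)-i\int_0^te^{-iL(t-s)}M(s)\big[y_1(s)+Z_1(s)\big]ds .
\end{align}
Rule (iv) with $w=1/(T\omega)$ gives $Z_1=O(\eta/\omega)$. In $Z_2$, the integral of $My_1$ is $O(T\eta/\omega)$ by rule (iv). The integral of $MZ_1$ has the same bound by a direct estimate. By Eq.~(\ref{eq:eta}), $Z_2=O(\omega^{-2})$.

Substitution in Eq.~(\ref{eq:Y2}) leaves
\begin{equation}
i\dot Z_3=(L+M)Z_3+MZ_2+R,\qquad Z_3(0)=O(\omega^{-3}).
\end{equation}
The source is $O(\omega^{-2})$ and acts for a time $T$. Since $\omega^{-3}+T\omega^{-2}=1/(\eta\omega^3)$, rule (iii) gives $Z_3=O(\eta^{-1}\omega^{-3})$. In particular $Z_3=O(\omega^{-2})$, and products of $Z_3$ with $Z_1^\dagger$ are $O(\omega^{-4})$.

At $t=T$ the potential vanishes, so $y_1=0$ and
\begin{equation}\label{eq:YY}
YY^\dagger=Z_1Z_1^\dagger+Z_1Z_2^\dagger+Z_2Z_1^\dagger+O(\omega^{-4}).
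\end{equation}
The analogous formula holds for $Y^\dagger Y$. By Eq.~(\ref{eq:Yexp}), both also hold for $T=0$, with $Z_1=y_1(0)$ and $Z_2=y_2(0)$.

The operator $Z_1$ is linear in the potential. The operator $Z_2$ is the sum of a linear and a quadratic part, each $O(\omega^{-2})$. The quadratic part contributes to Eq.~(\ref{eq:YY}) only terms cubic in the potential, and these cancel in $f_{\rm e}$ by Eq.~(\ref{eq:C}). The linear part of $Z_1+Z_2$ at $t=T$ has the kernel
\begin{equation}\label{eq:lin}
\frac{e^{-i\Omega T}}{\Omega}P_+(\bk)\,\bm{\alpha}\cdot\bu\,P_-(\bk'),\qquad
\bu=\hat{\bPhi}(\bl,T\Omega)-\frac{i\hat{\bE}_0(\bl)}{\Omega},
\end{equation}
where $\bE_0=\bE(\bx,0^-)$ and
\begin{equation}
\bPhi(\bx,\lambda)=-\int_0^1e^{i\lambda s}\,\partial_s\bb(\bx,s)\,ds,\qquad\bPhi(\bx,0)=\ba(\bx,0).
\end{equation}

The squared Frobenius norm of the kernel (\ref{eq:lin}) is
\begin{equation}\label{eq:h}
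h(\bk,\bk';\bl)=\frac{1}{\Omega^2}\Big[|\bu|^2\Big(1+\frac{\bk\cdot\bk'+m^2}{\omega\omega'}\Big)
-\frac{2\,{\rm Re}[(\bk\cdot\bu)(\bk'\cdot\bu^*)]}{\omega\omega'}\Big].
\end{equation}
Regarded as a function of three independent variables, $h$ is symmetric in $\bk$ and $\bk'$. Equations~(\ref{eq:pure}), (\ref{eq:f}), and (\ref{eq:apriori}) therefore give
\begin{equation}\label{eq:feh}
f_{\rm e}(\bk,T)=\frac12\int_{\bl}\big[h(\bk,\bk-\bl;\bl)+h(\bk,\bk+\bl;\bl)\big]+O(\omega^{-4}).
\end{equation}

We expand $h$ in its second argument about $\bk'=\bk$. The first-order terms cancel in Eq.~(\ref{eq:feh}). To bound the remainder, note that one integration by parts gives
\begin{equation}
|\partial_\lambda^r\hat{\bPhi}(\bl,\lambda)|\le\frac{C_j}{(1+|\lambda|)(1+|\bl|)^j},\qquad r=0,1,2 .
\end{equation}
Let $\partial$ denote a derivative with respect to $\bk'$ on the segment from $\bk-\bl$ to $\bk+\bl$. Up to factors that decrease rapidly in $\bl$, we have
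\begin{equation}\label{eq:du}
\bu=O(\eta),\qquad\partial\bu=O(\omega^{-1}),\qquad\partial^2\bu=O(T^2\eta)+O(\omega^{-2}).
\end{equation}
By Eq.~(\ref{eq:eta}), $\partial^r(u_iu_j^*)=O(\omega^{-r})$ for $r\le2$. The coefficients of $u_iu_j^*$ in Eq.~(\ref{eq:h}) are $O(\omega^{-2})$, and each derivative lowers their order by one. Thus $\partial^2h=O(\omega^{-4})$, and
\begin{equation}
f_{\rm e}(\bk,T)=\frac{1}{2\omega^2}\int_{\bl}\Big[|\bu|^2-\frac{|\bk\cdot\bu|^2}{\omega^2}\Big]_{\Omega=2\omega}+O(\omega^{-4}).
\end{equation}

For $k\ge1$ we may replace $\omega$ by $k$ within the same error, because $\omega-k=O(k^{-1})$ and $\partial_\Omega\bu=O(k^{-1})$. The term quadratic in $\bE_0$ is also $O(k^{-4})$. By Parseval's identity, what remains is
\begin{equation}\label{eq:gT}
g_T(\bk)=\frac{1}{2k^2}\int d^3x\Big[|\bn\times\bPhi|^2
-\frac{(\bn\times{\rm Im}\,\bPhi)\cdot(\bn\times\bE_0)}{k}\Big]_{\lambda=2Tk}.
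\end{equation}
For $k\le1$, $f_{\rm e}$ is bounded and $g_T=O(k^{-2})$, since ${\rm Im}\,\bPhi=O(\lambda)$. We have thus proved the central estimate
\begin{equation}\label{eq:central}
|f_{\rm e}(\bk,T)-g_T(\bk)|\le\frac{C}{k^2\omega^2}\qquad\text{for all }\bk\text{ and all }0\le T\le1 .
\end{equation}

\subsection{Integration over momentum}

At $T=0$, $\bPhi=\ba$ is real and $g_T$ is the function $g_0$ of Eq.~(\ref{eq:g0}). Hence Eq.~(\ref{eq:central}) gives Eq.~(\ref{eq:g0}) and the convergence of $N_{\rm fp}$. Equation~(\ref{eq:cut}) follows by dominated convergence, because $\chi$ is even and $g_0$ is homogeneous of degree $-2$. The coefficient $1/6\pi^2$ follows from the angular average $2\ba^2/3$ of $|\bn\times\ba|^2$. This proves Theorem 1.

For $T>0$, $g_T$ is integrable and its integral can be evaluated exactly. The angular average gives
\begin{equation}
\int_\bk g_T=\frac{1}{6\pi^2}\int d^3x\int_0^\infty d\lambda
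\Big[\frac{|\bPhi|^2}{2T}-\frac{\bE_0\cdot{\rm Im}\,\bPhi}{\lambda}\Big].
\end{equation}
Parseval's identity and the Dirichlet integral yield
\begin{equation}
\int_0^\infty|\bPhi|^2d\lambda=\pi\int_0^1|\partial_s\bb|^2ds=\pi T\int_0^T\bE^2dt,\qquad
\int_0^\infty{\rm Im}\,\bPhi\,\frac{d\lambda}{\lambda}=\frac{\pi}{2}\,\ba(\bx,0).
\end{equation}
In the second formula the integrations over $s$ and $\lambda$ may be exchanged because the sine integral is bounded. Therefore
\begin{equation}\label{eq:intg}
\int_\bk g_T=N_{\rm sw}-\frac{1}{12\pi}\int d^3x\,\ba(\bx,0)\cdot\bE_0(\bx).
\end{equation}

It remains to compare $\int_\bk[f_{\rm e}(\bk,T)-g_T]$ with $N_{\rm fp}(0)$. Equations~(\ref{eq:D}) and (\ref{eq:apriori}) give $\dot D=O(1)$. Hence $D(T)-D(0)=O(T)$ and $f(\bk,T)-f(\bk,0)=O(T/\omega)$. From Eq.~(\ref{eq:gT}), $|g_T-g_0|\le CT(k^{-1}+k^{-2})$. We use these bounds for $k<\kappa$, with $\kappa\ge1$, and Eq.~(\ref{eq:central}) for $k>\kappa$. This gives
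\begin{equation}
\Big|\int_\bk\big[f_{\rm e}(\bk,T)-g_T\big]-N_{\rm fp}(0)\Big|\le C\big(T\kappa^2+\kappa^{-1}\big).
\end{equation}
Choosing $\kappa=T^{-1/3}$ and adding Eq.~(\ref{eq:intg}) proves Theorem 2.

\subsection{Counting statistics}

For localized fields the same subtraction applies to all cumulants of the pair number. After the switch-off, $F$ and $G$ are of trace class. The difference $\Tr F-\Tr G$ is the index of the pair of projectors $(\rho,P_-)$ \cite{Avron}. It vanishes, since $D(t)$ is a norm-continuous path of compact operators starting at zero. Thus $\Tr F=N_{\rm out}$.

The generating function of the pair number $\mathcal{N}$ in a quasifree state is $\langle z^{\mathcal{N}}\rangle=\det[1+(z-1)F]$ \cite{Klich}. We use $\det(1+X)=e^{\Tr X}\det_2(1+X)$, where the regularized determinant $\det_2$ is continuous in the Hilbert-Schmidt norm \cite{Simon}. The kernels of $F(t_1+T)$ are uniformly $O(\omega^{-2})$ and converge pointwise to that of $F(t_1)$, so they converge in this norm. Theorem 2 then gives, for every complex $z$,
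\begin{equation}\label{eq:FCS}
\lim_{T\to0}e^{-(z-1)N_{\rm sw}}\langle z^{\mathcal{N}}\rangle
=e^{(z-1)N_{\rm ren}(t_1)}\,{\det}_2\big[1+(z-1)F(t_1)\big].
\end{equation}
In the limit, the whole dependence on the switch-off is a Poisson factor with mean $N_{\rm sw}$. The value $z=0$ gives the corresponding statement for the vacuum persistence probability.

\section{Renormalized number density in homogeneous fields}
\label{sec:five}

We now restore $m$ and specialize to the fields of Ref.~\cite{Li}. Densities are denoted by $n$. Let $\bp=\bk-\ba$, $a=|\ba|$, and
\begin{equation}
\cos\Theta=\frac{m^2+\bk\cdot\bp}{\omega_\bk\omega_\bp}.
\end{equation}

Consider first the vacuum in a constant potential $\ba$. It has $D=P_-(\bp)-P_-(\bk)=O(\omega^{-1})$ and $f=1-\cos\Theta$. This state is stationary, so Eq.~(\ref{eq:Y2}) reads $Y=y_1-L^{-1}(MY+R)$. One iteration gives Eq.~(\ref{eq:Yexp}). The proofs used the earlier history only through Eqs.~(\ref{eq:C}), (\ref{eq:apriori}), and (\ref{eq:Yexp}). Both theorems therefore apply to this state, with $\bE_0=\mathbf{0}$.

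Its finite part $n_0(a)$ can be found in closed form. We combine the factors of $1/(\omega_\bk\omega_\bp)$ with a Feynman parameter $\zeta$, and set $\mathbf{l}=\bk-\zeta\ba$ and $m_\zeta^2=m^2+\zeta(1-\zeta)a^2$. Then
\begin{equation}
1-\cos\Theta=\int_0^1\frac{d\zeta}{\pi\sqrt{\zeta(1-\zeta)}}\;
\frac{2\zeta(1-\zeta)a^2+(1-2\zeta)\,\mathbf{l}\cdot\ba}{\mathbf{l}^2+m_\zeta^2}.
\end{equation}
In the direction $\bm{\nu}=\mathbf{l}/|\mathbf{l}|$, the ball $k<\Lambda$ extends to $|\mathbf{l}|=(\Lambda^2-\zeta^2|\bm{\nu}\times\ba|^2)^{1/2}-\zeta\,\bm{\nu}\cdot\ba$. Integrating radially and then over $\bm{\nu}$, we find
\begin{equation}\label{eq:two}
\int_{k<\Lambda}\frac{1}{\mathbf{l}^2+m_\zeta^2}=\frac{\Lambda}{2\pi^2}-\frac{m_\zeta}{4\pi}+O(\Lambda^{-1}),\qquad
\int_{k<\Lambda}\frac{\mathbf{l}\cdot\ba}{\mathbf{l}^2+m_\zeta^2}=-\frac{\zeta a^2\Lambda}{6\pi^2}+O(\Lambda^{-1}).
\end{equation}
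The linear terms add up to $(\frac18+\frac1{24})a^2\Lambda/\pi^2=a^2\Lambda/6\pi^2$, as Theorem 1 requires. The finite part is
\begin{equation}\label{eq:n0}
n_0(a)=-\frac{a^2}{2\pi^2}\int_0^1d\zeta\,\sqrt{\zeta(1-\zeta)}\;m_\zeta
=-\frac{ma^2}{16\pi}\;{}_2F_1\Big(-\frac12,\frac32;2;-\frac{a^2}{4m^2}\Big).
\end{equation}
It behaves as $-ma^2/16\pi$ for $a\ll m$ and as $-a^3/12\pi^2$ for $a\gg m$.

Now take a general history. Let $f_A$ be the adiabatic distribution per spin state, and let $\bu_A$ be the anomalous vector correlator of the QKEs (denoted $\bu$ in Refs.~\cite{AKK,Li}). The relation between the two bases \cite{Li} is $f=1-\cos\Theta+\Delta$, with
\begin{equation}
\Delta=2f_A\cos\Theta+\frac{2}{\omega_\bk}\Big[\bk-\frac{m^2+\bk\cdot\bp+m\omega_\bp}{\omega_\bp(\omega_\bp+m)}\,\bp\Big]\cdot\bu_A .
\end{equation}
Theorem 1 applies to both $f$ and $1-\cos\Theta$, with the same $g_0$. Hence the even part of $\Delta$ is absolutely integrable, and
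\begin{equation}\label{eq:nren}
n_{\rm ren}(t)=n_0\big(a(t)\big)-\frac{\ba(t)\cdot\bE(t)}{12\pi}+\frac12\int_\bk\big[\Delta(\bk,t)+\Delta(-\bk,t)\big].
\end{equation}
This is the renormalized number density asked for in Ref.~\cite{Li}. It can be evaluated from a solution of the ordinary QKEs without a cutoff.

Theorem 2 for the stationary state also gives a result on real pair production. Let a homogeneous pulse $\bE(t)=T^{-1}\mathbf{e}(t/T)$ act on the vacuum during $0\le t\le T$. The profile $\mathbf{e}$ is any $C^1$ vector function, and the impulse is $\ba=\int\bE\,dt$. Choosing the potential to fall from $\ba$ to zero, we obtain
\begin{equation}\label{eq:pulse}
n_{\rm out}=\frac{1}{12\pi}\int\bE^2dt-\frac{ma^2}{16\pi}\;{}_2F_1\Big(-\frac12,\frac32;2;-\frac{a^2}{4m^2}\Big)+O(T^{1/3}).
\end{equation}
The constant term is exact in $a/m$ and depends on neither the shape nor the polarization of the pulse.

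An independent check is provided by the massless limit of the Sauter pulse $\mathcal{E}=(a/2\tau)\,{\rm sech}^2(t/\tau)$. This case lies outside our hypotheses but is exactly solvable. With $\xi_\pm=(\omega_\bk\pm\omega_\bp)/a$ and $c=\pi\tau a$, the known spectrum \cite{Narozhny} gives
\begin{equation}
n_{\rm out}=\frac{a^3}{16\pi^2}\int_{-1}^1d\xi_-\int_1^\infty d\xi_+\,(\xi_+^2-\xi_-^2)\,
\frac{\cosh c-\cosh c\xi_-}{\cosh c\xi_+-\cosh c\xi_-}.
\end{equation}
For small $c$ the inner integral is $(1-\xi_-^2)[\pi^2/(3c)-1]+O(c)$. Hence
\begin{equation}
n_{\rm out}=\frac{a^2}{36\pi\tau}-\frac{a^3}{12\pi^2}+O(\tau).
\end{equation}
Since $\int\mathcal{E}^2dt=a^2/3\tau$, both terms agree with Eq.~(\ref{eq:pulse}) for $m\to0$.

\section{SUMMARY and DISCUSSION}
\label{sec:six}

We have extended the NAQKEs, the NADHW formalism, their equivalence, and their relation to the adiabatic QKEs to electromagnetic fields that depend on space and time. The pair number in these formalisms has a single, linear divergence with an explicit local coefficient. The renormalized number (\ref{eq:Nren}) is the constant term in the yield of real pairs after a rapid removal of the potential, whatever path is used. For homogeneous fields it is given by Eqs.~(\ref{eq:n0}) and (\ref{eq:nren}). These results hold at any field strength, since the expansions used are in inverse momentum and their remainders are bounded.

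Dropping the cutoff-dependent term does not by itself give the constant term in the yield. The finite correction $-(1/12\pi)\int\ba\cdot\bE\,d^3x$ is also needed. It arises at momenta of order $1/T$, from interference between the switch-off and the field already present, and it is lost if $T\to0$ is taken at fixed momentum.

The quantity $N_{\rm ren}$ is an excess over the perturbative yield $N_{\rm sw}$ and can be negative. Equation~(\ref{eq:n0}) shows that no other coefficient of the $\ba^2$ counterterm would make it positive in all states, because $n_0$ decreases like $-a^3$.

We have treated the field as external and neglected radiative corrections. The constants in the error bounds depend on the field, and the exponent $1/3$ is not claimed to be optimal. Including backreaction remains an open problem.

\appendix
\section{Renormalized pair number in scalar QED}
\label{appa}

Here we show that both theorems carry over to a charged scalar field. Write the Klein-Gordon equation as $\ddot\phi+(\omega^2+Q)\phi=0$, with $\omega=\omega_\bk$ and $Q=-\bk\cdot\ba-\ba\cdot\bk+\ba^2$. The variables $\psi_\pm=(\omega^{1/2}\phi\pm i\omega^{-1/2}\dot\phi)/\sqrt2$ obey $i\dot\psi=(H_0+V)\psi$, where
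\begin{equation}
H_0=\sigma_3\omega,\qquad
V=\frac12\,\omega^{-1/2}Q\,\omega^{-1/2}\begin{pmatrix}1&1\\-1&-1\end{pmatrix},\qquad
P_\pm=\frac{1\pm\sigma_3}{2}.
\end{equation}
Again $V=O(1)$. The propagator satisfies $U^{-1}=\sigma_3U^\dagger\sigma_3$.

The operator $D=UP_-U^{-1}-P_-$ obeys the differential equation in (\ref{eq:D}), now with $D_{-+}=-Y^\dagger$, and $D^2=F+G$ still holds. The particle and antiparticle correlators are $-F=U_{+-}(U_{+-})^\dagger$ and $-G=U_{-+}(U_{-+})^\dagger$. The derivations of Eqs.~(\ref{eq:apriori})--(\ref{eq:YY}) did not use unitarity, and they remain valid with $d_1=y_1-y_1^\dagger$. Thus
\begin{equation}
f=-\tfrac12\tr D^2(\bk,\bk)=\tfrac12\big(YY^\dagger+Y^\dagger Y\big)(\bk,\bk)+O(\omega^{-4}).
\end{equation}
Equation~(\ref{eq:C}) holds with $\mathcal{C}\psi=\sigma_1\psi^*$.

The only new term is the part of $V$ containing $\ba^2$, which is $O(\omega^{-1})$. It changes $Z_2$ by $O(\omega^{-3})$, which can be absorbed in $Z_3$. It adds to $Z_1$ a quadratic term of order $\omega^{-2}$. This contributes to Eq.~(\ref{eq:YY}) only cubic terms, which cancel in $f_{\rm e}$, and terms that are $O(\omega^{-4})$.

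Equation~(\ref{eq:h}) is replaced by
\begin{equation}
h=\frac{|(\bk+\bk')\cdot\bu|^2}{4\omega\omega'\Omega^2},
\end{equation}
which has the same symmetry and obeys the same bounds. Consequently $|\bn\times\bu|^2/2k^2$ is replaced by $|\bn\cdot\bu|^2/4k^2$, whose angular average is four times smaller. Theorems 1 and 2 therefore hold with
\begin{equation}
g_0=\frac{1}{4k^2}\int d^3x\,(\bn\cdot\ba)^2,\qquad
\frac{1}{6\pi^2}\to\frac{1}{24\pi^2},\qquad\frac{1}{12\pi}\to\frac{1}{48\pi}.
\end{equation}

For the vacuum in a constant potential,
\begin{equation}
f=\frac{(\omega_\bp-\omega_\bk)^2}{4\omega_\bk\omega_\bp}
=\int_0^1\frac{d\zeta}{4\pi\sqrt{\zeta(1-\zeta)}}\;
\frac{(1-2\zeta)^2a^2-2(1-2\zeta)\,\mathbf{l}\cdot\ba}{\mathbf{l}^2+m_\zeta^2}.
\end{equation}
Equation~(\ref{eq:two}) then gives the scalar counterpart of Eq.~(\ref{eq:n0}),
\begin{equation}
n_0^{\rm sc}(a)=-\frac{a^2}{16\pi^2}\int_0^1d\zeta\,\frac{(1-2\zeta)^2\,m_\zeta}{\sqrt{\zeta(1-\zeta)}} .
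\end{equation}

\end{document}
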